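# Calderón projectors for linearized gravity and an exact Riccati equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Murro and Wrochna showed that the Dirichlet Calderón projectors of Wick-rotated linearized gravity define Hadamard bi-solutions, which are gauge invariant and positive up to smoothing terms. We give a short proof that uses no parametrix for the Wick-rotated equation. The Dirichlet-to-Neumann map of a slab with a moving face solves a Riccati equation exactly. One elementary uniqueness lemma then yields both the comparison with Hadamard projectors and the gauge invariance. Analyticity in time is not needed. As a complement we remove the smoothing terms, and obtain Hadamard states on Einstein spacetimes of bounded geometry near a Cauchy surface.

## 1. Introduction and summary

### 1.1. Introduction

Let $(M,g)$ be a connected, globally hyperbolic, $4$-dimensional spacetime with $\mathrm{Ric}=\Lambda g$. Let $V_1$ and $V_2$ be the complex bundles of $(0,1)$-tensors and of symmetric $(0,2)$-tensors, with the Hermitian forms
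$$\langle w|w'\rangle=\int_M\bar w^aw'_a\,d\mathrm{vol}_g,\qquad \langle u|u'\rangle=2\int_M\bar u^{ab}(Iu')_{ab}\,d\mathrm{vol}_g .$$
Here $Iu=u-\frac12(\mathrm{tr}_gu)g$, and we write $\star$ for adjoints with respect to these forms.

Gauge transformations are given by $K=I\circ d$, where $(dw)_{ab}=\nabla_{(a}w_{b)}$. In the harmonic gauge $K^\star u=0$, linearized gravity is governed by
$$D_1=K^\star K=-\Box-\Lambda,\qquad D_2=-\Box+2\,\mathrm{Riem}_g,$$
with $(\mathrm{Riem}_gu)_{ab}=\mathrm R_a{}^{cd}{}_b\,u_{cd}$. These operators satisfy $D_i^\star=D_i$, $D_2K=KD_1$ and $D_2I=ID_2$, see [FH, HS].

Let $G_i=G_{i,\rm ret}-G_{i,\rm adv}$, and let $\mathcal N^\pm$ be the two halves of the characteristic set $\mathcal N$. A *Hadamard state* is determined by continuous operators $\lambda^\pm:C^\infty_{\rm c}(M;V_2)\to C^\infty(M;V_2)$ such that:

- **(H1)** $D_2\lambda^\pm=\lambda^\pm D_2=0$, $(\lambda^\pm)^\star=\lambda^\pm$ and $\lambda^+-\lambda^-=\mathrm iG_2$;
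- **(H2)** $\lambda^\pm$ maps $\operatorname{Ran}K|_{C^\infty_{\rm c}}$ into $\operatorname{Ran}K|_{C^\infty}$;
- **(H3)** $\lambda^\pm\geq0$ on $\operatorname{Ker}K^\star|_{C^\infty_{\rm c}}$;
- **(H4)** $\mathrm{WF}(\lambda^\pm)'\subset\mathcal N^\pm\times\mathcal N^\pm$.

Gérard, Murro and Wrochna [GMW] construct $\lambda^\pm$ by Wick rotation. They prove (H1) and (H4), and they prove (H2) and (H3) up to smoothing terms. Our main purpose is to give a simpler proof of their theorem.

### 1.2. Setting and results

Fix a smooth spacelike Cauchy surface $\Sigma$ and consider two hypotheses.

- **I.** A neighborhood of $\Sigma$ has Gaussian coordinates $]-t_0,t_0[\times\Sigma$, in which $g=-dt^2+h_t$. The manifold $(\Sigma,h_0)$ has bounded geometry, and $h_t,h_t^{-1}$ are bounded with all their derivatives.
- **II.** The map $t\mapsto h_t$ is real analytic, with values in bounded tensors.

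The bounded geometry assumption of [GMW] implies I, by [GOW, Thm. 3.5]. Their other assumption is II.

After a change of trivialization, described in Subsect. 2.1, we have $D_i=\partial_t^2+a_i(t)$. The Hermitian forms become $\int(\cdot|J_i\,\cdot)\,dt$, where $(\cdot|\cdot)$ is an $L^2$ scalar product on $\Sigma$ and $J_i$ is a unitary involution. We write $*$ for adjoints with respect to $(\cdot|\cdot)$.

Let $D_t=\mathrm i^{-1}\partial_t$ and $\varrho u=(u(0),D_tu(0))$. Let $U_if$ be the solution of $D_iu=0$ with $\varrho u=f$. The physical charges and the gauge operator on Cauchy data are
$$q_i=\begin{pmatrix}0&J_i\\J_i&0\end{pmatrix},\qquad K_\Sigma=\varrho KU_1,\qquad K_\Sigma^\dagger=q_1^{-1}K_\Sigma^*q_2 .$$

A *Wick rotation* of $a_i$ is a smooth family $\tilde a_i(s)$ of bounded second order differential operators, defined near $s=0$, such that
$$\partial_s^j\tilde a_i(0)=(\mathrm i\partial_t)^ja_i(0),\quad j\geq0, \tag{1.1}$$
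$$\tilde a_i(s)^*=J_i\tilde a_i(-s)J_i,\qquad I\tilde a_2(s)=\tilde a_2(s)I. \tag{1.2}$$
Under II one can take $\tilde a_i(s)=a_i(\mathrm is)$, as is done in [GMW]. Under I alone, Wick rotations exist by Borel's lemma (Subsect. 2.1).

Let $\tilde D_{i\Omega}$ be the Dirichlet realization of $\tilde D_i=-\partial_s^2+\tilde a_i(s)$ in $\Omega=\,]-T,T[\times\Sigma$. For small $T$ it is invertible, and its inverse acts on distributions by transposition. The *Calderón projectors* are defined on $f=(f_0,f_1)$ by
$$c_i^\pm f=\mp\big(u(0^\pm),-\partial_su(0^\pm)\big),\qquad u=\tilde D_{i\Omega}^{-1}\big(\delta'(s)\otimes f_0-\delta(s)\otimes f_1\big). \tag{1.3}$$

The main result of [GMW] is the conjunction of their Props. 5.4 (3), 5.21, 6.2 and 6.6. It is the case $\tilde a_i(s)=a_i(\mathrm is)$ of the following theorem, whose notation is explained in Subsect. 1.5.

**Theorem 1.1.** *Assume I, let $\tilde a_1,\tilde a_2$ be Wick rotations, and let $T>0$ be small enough. Then:*

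1. *The $c_i^\pm$ belong to $\Psi^1$. They are bounded, complementary projections on $H^m\oplus H^{m-1}$ for every $m\in\mathbb R$.*
2. *$q_ic_i^\pm=(c_i^\pm)^*q_i$, and $c_2^\pm$ commutes with $I\otimes\mathbf 1$.*
3. *The $c_i^\pm$ equal the Hadamard projectors of $D_i$ (Subsect. 3.2) modulo $\mathcal W^{-\infty}$.*
4. *$\mathrm{WF}(U_ic_i^\pm)'\subset(\mathcal N^\pm\cup o)\times T^*\Sigma$, and $\lambda^\pm:=\pm\mathrm i\,U_2c_2^\pm\varrho G_2$ satisfy (H1) and (H4).*
5. *$c_2^\pm K_\Sigma=K_\Sigma c_1^\pm\pm K_{-\infty}$ for some $K_{-\infty}\in\mathcal W^{-\infty}$.*
6. *There are $r^\pm\in\mathcal W^{-\infty}$ such that $\pm(f|q_2(c_2^\pm+r^\pm)f)\geq0$ for all $f\in\operatorname{Ker}K_\Sigma^\dagger|_{C^\infty_{\rm c}}$.*

The existence of an actual state is mentioned at the start of [GMW, Sect. 6], but the smoothing terms are not removed there. They can be removed by a soft argument.

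**Theorem 1.2.** *Assume I. There is an operator $r_0$ with smooth kernel such that $\pm\mathrm i\,U_2(c_2^\pm\pm r_0)\varrho G_2$ satisfy (H1)–(H4). In particular, linearized gravity on $(M,g)$ has Hadamard states.*

### 1.3. Plan of paper

The proof in [GMW] constructs square roots, symbolic factorizations and non-autonomous evolution operators in both signatures. From these it builds parametrices for $\tilde D_i$ and for its Dirichlet problem. It then compares two symbolic iteration schemes, and estimates the boundary terms at $s=\pm T$.

We make no symbolic construction on the Euclidean side. Instead we use the Dirichlet-to-Neumann map of $]s,T[\times\Sigma$, whose Taylor series in $s$ is an exact formal solution of the Lorentzian Riccati equation.

- Sect. 2 contains the elementary identities of linearized gravity.
- Sect. 3 proves a uniqueness lemma for equations $\mathrm i\partial_tE=AE+EB$. Applied to the difference of two Riccati solutions, it shows in one step that the Calderón projectors are pseudodifferential and that they agree with the Hadamard projectors. This gives (1)–(4).
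- Sect. 4 applies the same lemma to the gauge defect, which gives (5). Statement (6) then follows from an operator identity.
- Sect. 5 proves Thm. 1.2. It is not used in the proof of Thm. 1.1.

### 1.4. Bibliographical remarks

The construction of Hadamard states from a Riccati equation goes back to Junker [J] and Gérard–Wrochna [GW1], cf. [GOW]. Calderón projectors were introduced for this purpose in [GW3]. We take two things from [GMW]: the gauge condition used for positivity (their Lem. 6.4), and the symmetry argument that ends the proof of (H4) (their Prop. 2.11). No result of [GMW] is used without proof.

The exact Riccati equation for a moving boundary is the classical method of invariant embedding, see Henry–Ramos [HR]. The usual proof that a Dirichlet-to-Neumann map is pseudodifferential, as in Lee–Uhlmann [LU], uses an elliptic factorization and a parabolic evolution. Lemma 3.1 replaces that argument. Its first step adapts the standard integral estimate for Sylvester's equation [BR]. Uniqueness statements of a similar nature, for operators already known to be pseudodifferential, appear in [CV].

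Hadamard states for linearized gravity were constructed by Gérard [G] for compact Cauchy surfaces, and by Gérard–Molodyk–Wrochna [GMoW] on asymptotically flat spacetimes. Both use full gauge fixing, Fredholm theory and smoothing corrections; smoothing corrections also appear in [GW2]. To our knowledge, Thm. 1.2 is new in the stated generality. The closed range argument in Sect. 5 follows Malgrange [M].

### 1.5. Notation and standard tools

We omit bundles from the notation. The Sobolev spaces on $(\Sigma,h_0)$ are $H^m$, with norms $\|\cdot\|_m$, and $H^\infty=\bigcap_m H^m$. The zero section is $o$. The variables dual to $(t,x)$ are $(\tau,k)$, so that $\mathcal N^\pm=\{\tau=\pm|k|_{h_t}\}$ near $\Sigma$.

For an operator $E$ on the Sobolev scale, set
$$\operatorname{ord}E=\inf\{\mu:\ E:H^{m+\mu}\to H^m\text{ is bounded for all }m\in\mathbb R\}.$$
The operators of order $-\infty$ form the ideal $\mathcal W^{-\infty}$, and $\equiv$ denotes equality modulo $\mathcal W^{-\infty}$. For formal power series, $\equiv$ is meant coefficientwise. In identities between formal series, a smooth family stands for its Taylor series at $0$. Operator inequalities are meant on $H^\infty$, and $\operatorname{Re}A=\frac12(A+A^*)$.

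We use three standard tools.

**(S1)** Shubin's calculus $\Psi^m\supset\mathcal W^{-\infty}$ on a manifold of bounded geometry has the usual rules for products, adjoints, asymptotic sums, parametrices and Sobolev bounds. The same holds for smooth families [Sh, GOW].

If $A\in\Psi^1$ is uniformly elliptic and $A:H^m\to H^{m-1}$ is invertible for some $m$, then $A^{-1}\in\Psi^{-1}$. Indeed, if $QA=1-R$ and $AQ=1-R'$, then $A^{-1}=Q+RQ+RA^{-1}R'$.

On each bundle we fix a self-adjoint $\epsilon\in\Psi^1$ with principal symbol $|k|_{h_0}$, and add a constant so that $\epsilon\geq1$. Then $\|\epsilon^m\cdot\|_0$ is an equivalent norm on $H^m$.

**(S2)** Consider a uniformly strongly elliptic second order system with $C^\infty_{\rm b}$ coefficients on a slab $]\sigma,T[\times\Sigma$. For integers $m\geq2$, an $H^1$ solution with source in $H^{m-2}$ and Dirichlet data in $H^{m-1/2}$ belongs to $H^m$. This is the classical local regularity theorem summed over a bounded atlas [GN].

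**(S3)** Let $a(t)$ be a second order differential operator with principal symbol $|k|^2_{h_t}$, and let $b(t)\in\Psi^1$ have real scalar principal symbol. By the energy estimates, the Cauchy problems for $\partial_t^2+a(t)$ and $D_t+b(t)$ are well posed in every $H^m\oplus H^{m-1}$ and $H^m$, respectively [Hö, Chap. 23]. For a normally hyperbolic operator, the wavefront set of a solution is a union of null bicharacteristics [D], and $\mathrm{WF}(G)'\subset\mathcal N\times\mathcal N$.

## 2. Linearized gravity

### 2.1. Reduced setting

We trivialize $V_i$ by parallel transport along $\partial_t$, and multiply sections by $|h_t|^{1/4}|h_0|^{-1/4}$. The first operation turns $\nabla_{\partial_t}$ into $\partial_t$, and makes the fiber forms and $I$ independent of $t$. The second does the same for the volume density, and removes the first order time derivative from $\Box$. Hence
$$D_i=\partial_t^2+a_i(t),\qquad K=K_0(t)D_t+K_1(t).$$
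Here $a_i(t)$ has principal symbol $|k|^2_{h_t}$, and $K_j(t)$ is a differential operator of order $j$ on $\Sigma$.

Write $w=(w_t,w_\Sigma)$ and $u=(u_{tt},u_{t\Sigma},u_{\Sigma\Sigma})$. We use the fiber norms $|w_t|^2+|w_\Sigma|^2$ and $2(|u_{tt}|^2+2|u_{t\Sigma}|^2+|u_{\Sigma\Sigma}|^2)$, computed with $h_0$. Then
$$J_1w=(-w_t,w_\Sigma),\qquad J_2u=I(u_{tt},-u_{t\Sigma},u_{\Sigma\Sigma}).$$
The map $I$ is the orthogonal reflection reversing $g|_{t=0}$. It commutes with the change of sign of $u_{t\Sigma}$, so $J_2$ is a unitary involution. The identities $D_i^\star=D_i$ and $D_2I=ID_2$ become $a_i^*=J_ia_iJ_i$ and $Ia_2=a_2I$.

Let $\chi\in C^\infty_{\rm c}(\mathbb R)$ be real, even and equal to $1$ near $0$. If $R_j\to\infty$ fast enough, the Borel sum
$$\tilde a_i(s)=\sum_{j\geq0}\chi(R_js)\frac{(\mathrm is)^j}{j!}\partial_t^ja_i(0)$$
converges with all derivatives and satisfies (1.1) and (1.2).

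**Lemma 2.1.** *Define $\pi:V_2\to V_1$ by $\pi u=(\mathrm{tr}_gu,\,2u_{t\Sigma})$. Then $J_2=1$ on $\operatorname{Ker}\pi$. Moreover, at $t=0$ we have $\pi Kw=\partial_tw+Sw$, where $S=S^*$ is a first order differential operator on $\Sigma$.*

**Proof.** The first claim is clear. Let $\beta=\frac12(\partial_th)h^{-1}$ at $t=0$, which is self-adjoint for $h_0$. The Christoffel symbols involving $t$ are $\Gamma^0_{jl}=\frac12\partial_th_{jl}$ and $\Gamma^l_{0j}=\beta_j{}^l$. In the reduced variables we therefore have, at $t=0$,
$$\begin{aligned}(dw)_{tt}&=(\partial_t-\tfrac12\mathrm{tr}\beta)w_t,\\ 2(dw)_{t\Sigma}&=(\partial_t-\tfrac12\mathrm{tr}\beta-\beta)w_\Sigma+d_\Sigma w_t,\\ \mathrm{tr}_{h_0}(dw)_{\Sigma\Sigma}&=-d_\Sigma^*w_\Sigma-(\mathrm{tr}\beta)w_t.\end{aligned}$$
Since $I$ reverses the trace and preserves mixed components, the claim holds with
$$S=\begin{pmatrix}\frac12\mathrm{tr}\beta&d_\Sigma^*\\ d_\Sigma&-\beta-\frac12\mathrm{tr}\beta\end{pmatrix}.\qquad\square$$

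### 2.2. Cauchy data

The operator $K_\Sigma$ is a bounded differential operator, obtained from $\varrho K$ by replacing $\partial_t^2$ with $-a_1$. From $D_2K=KD_1$ we get
$$U_2K_\Sigma=KU_1,\qquad \varrho G_2K=K_\Sigma\varrho G_1. \tag{2.1}$$
For compactly supported $\phi$ and smooth $f$, Green's formula reads
$$\mathrm i\langle\phi|U_if\rangle=(\varrho G_i\phi|q_if). \tag{2.2}$$
In particular, $\varrho G_i$ extends continuously to a map $\mathcal E'(M)\to\mathcal E'(\Sigma)$. The following facts are well known [HS, GW2].

**Lemma 2.2.** *$\varrho G_2$ maps $\operatorname{Ker}K^\star|_{C^\infty_{\rm c}}$ into $\operatorname{Ker}K_\Sigma^\dagger|_{C^\infty_{\rm c}}$, and $K_\Sigma^*q_2K_\Sigma=0$.*

**Proof.** By (2.1) and (2.2), $(\varrho G_2\phi|q_2K_\Sigma y)=\mathrm i\langle K^\star\phi|U_1y\rangle$. This vanishes if $K^\star\phi=0$. It also vanishes if $\phi=K\phi'$, because then $K^\star\phi=D_1\phi'$. In that case $\varrho G_2\phi=K_\Sigma\varrho G_1\phi'$, and $\varrho G_1\phi'$ is an arbitrary compactly supported datum. $\square$

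## 3. Hadamard and Calderón projectors

In this section we drop the index $i$. The arguments apply in any dimension, on any bundle of bounded geometry, and to any $a(t)$ with principal symbol $|k|^2_{h_t}$. Condition (1.2) is used only for Thm. 1.1 (2) and its consequences for $\lambda^\pm$.

### 3.1. A uniqueness lemma

**Lemma 3.1.** *Let $A=\sum t^jA_j$, $B=\sum t^jB_j$ and $E=\sum t^jE_j$ be formal power series of operators, where $E$ may act between different bundles. Suppose that:*

- *$\operatorname{ord}A_j\leq1$, $\operatorname{ord}B_j\leq1$ and $\sup_j\operatorname{ord}E_j<\infty$;*
- *$\operatorname{Re}A_0\geq0$ and $\operatorname{ord}(B_0-\epsilon)\leq0$;*
- *$\kappa\,\partial_tE\equiv AE+EB$ for some $\kappa\in\mathbb C$.*

*Then $E\equiv0$.*

**Proof.** *Step 1.* We claim that every operator $X$ of finite order satisfies
$$\operatorname{ord}X\leq\operatorname{ord}(A_0X+X\epsilon)-1. \tag{3.1}$$
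Let $F=A_0X+X\epsilon$ and $\nu>\operatorname{ord}F$. For $v\in H^\infty$, the function $z(\sigma)=Xe^{-\sigma\epsilon}v$ tends to $0$ as $\sigma\to+\infty$ and solves $z'=A_0z-Fe^{-\sigma\epsilon}v$. Since $\operatorname{Re}A_0\geq0$,
$$\tfrac{d}{d\sigma}\|z\|_0^2\geq-2\|z\|_0\,\|Fe^{-\sigma\epsilon}v\|_0 .$$
For $0<\theta<1$, integration and the spectral theorem give
$$\|Xv\|_0\leq\int_0^\infty\|Fe^{-\sigma\epsilon}v\|_0\,d\sigma\leq C\int_0^\infty\sigma^{-\theta}e^{-\sigma/2}\,d\sigma\;\|v\|_{\nu-\theta}.$$
Thus $X:H^{\nu-\theta}\to H^0$ is bounded.

Now let $\mu>\operatorname{ord}X$, $m\in\mathbb R$ and $0<\eta<1$. Interpolating with $X:H^{m/\eta+\mu}\to H^{m/\eta}$ shows that
$$X:H^{m+(1-\eta)(\nu-\theta)+\eta\mu}\to H^m$$
is bounded. Letting $\eta\to0$, $\theta\to1$ and $\nu\to\operatorname{ord}F$ gives (3.1).

*Step 2.* Suppose that $\operatorname{ord}E_j\leq\mu$ for all $j$. The coefficient of $t^j$ in the equation gives
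$$A_0E_j+E_j\epsilon\equiv\kappa(j+1)E_{j+1}-E_j(B_0-\epsilon)-\sum_{l<j}(A_{j-l}E_l+E_lB_{j-l}).$$
If $\operatorname{ord}E_l\leq\mu-1$ for all $l<j$, the right-hand side has order at most $\mu$. Then $\operatorname{ord}E_j\leq\mu-1$ by (3.1). By induction on $j$, the common bound $\mu$ improves to $\mu-1$. Repeating this gives $E\equiv0$. $\square$

### 3.2. Lorentzian case

For a family $b(t)$, set $\mathcal R(b)=\mathrm i\partial_tb-b^2+a$. Then
$$(D_t+b)(D_t-b)=-D+\mathcal R(b). \tag{3.2}$$

**Lemma 3.2.** *There are smooth families $b^\pm(t)\in\Psi^1$ with principal symbols $\pm|k|_{h_t}$ such that $\mathcal R(b^\pm)$ is a smooth family in $\mathcal W^{-\infty}$.*

**Proof.** Any $b$ with this principal symbol has $\mathcal R(b)\in\Psi^1$. If $\mathcal R(b)\in\Psi^{1-j}$ with $j\geq0$, choose $e\in\Psi^{-j}$ with principal symbol $\pm\sigma_{\rm pr}(\mathcal R(b))/(2|k|_{h_t})$. Then
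$$\mathcal R(b+e)=(\mathcal R(b)-be-eb)+\mathrm i\partial_te-e^2\in\Psi^{-j}.$$
Take an asymptotic sum of the corrections. $\square$

For any such pair with $b^+(0)-b^-(0)$ invertible, the *Hadamard projectors* are the complementary projections onto the graphs of $b^\pm(0)$. This includes the choice made in [GMW].

### 3.3. Euclidean case

As a map $H^1\to H^{-1}$, we have $\tilde a(s)-a(0)=O(s)$. Hence, for small $|s|$, the operator $\tilde D$ is uniformly strongly elliptic and $\operatorname{Re}\tilde a(s)\geq C^{-1}\epsilon^2-C$.

Consider the form
$$Q_\sigma(w,u)=\int_\sigma^T\big((\partial_sw|\partial_su)+(w|\tilde au)\big)\,ds,\qquad -T\leq\sigma<T.$$
If $u(T)=0$, then $\|u\|_{L^2}\leq2T\|\partial_su\|_{L^2}$. So for small $T$,
$$\operatorname{Re}Q_\sigma(u,u)\geq C^{-1}\|u\|^2_{H^1(]\sigma,T[\times\Sigma)}\quad\text{whenever }u(T)=0. \tag{3.3}$$
The same holds for $\tilde a^*$, and with $s$ replaced by $-s$. We fix such a $T$. By the Lax–Milgram theorem, all the Dirichlet problems below are uniquely solvable.

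Let $|\sigma|<T/2$ and $v\in H^\infty$. Solve $\tilde Du=0$ between $s=\sigma$ and $s=\pm T$, with $u(\sigma)=v$ and $u(\pm T)=0$. Set
$$N^\pm(\sigma)v=-\partial_su(\sigma).$$

**Proposition 3.3.** *The maps $N^\pm(\sigma)$ have the following properties.*

1. *$\sigma\mapsto N^\pm(\sigma)$ is smooth with values in $B(H^m,H^{m-1})$ for every $m\in\mathbb R$.*
2. *$\pm\operatorname{Re}N^\pm\geq C^{-1}\epsilon$.*
3. *$(N^\pm)^*$ is the corresponding map for $\tilde a^*$.*
4. *$\partial_\sigma N^\pm=(N^\pm)^2-\tilde a$.*

**Proof.** By reflection in $s$, it suffices to treat $N=N^+$. Integration by parts gives
$$(w(\sigma)|N(\sigma)v)=Q_\sigma(w,u)\quad\text{if }w(T)=0.$$
Taking $w=u$ proves (2), by (3.3) and the trace theorem. Taking $w$ to solve the adjoint equation proves (3).

By (S2), for integers $m\geq2$, the map $u\mapsto(\tilde Du,u(\sigma),u(T))$ is an isomorphism from $H^m$ of the slab onto $H^{m-2}\oplus H^{m-1/2}\oplus H^{m-1/2}$. After rescaling $]\sigma,T[$ to $]0,1[$, this map depends smoothly on $\sigma$, and hence so does its inverse. This proves (1) for the exponents $\frac32,\frac52,\dots$. The other exponents follow from (3), duality and interpolation.

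Finally, the restriction of $u$ to $]s,T[$ is the solution with boundary value $u(s)$. Thus $\partial_su(s)=-N(s)u(s)$ for $\sigma\leq s<T/2$. Differentiating gives $\tilde au=(N^2-\partial_sN)u$. Since $u(\sigma)$ is arbitrary, (4) follows. $\square$

### 3.4. Comparison of the projectors

We rotate the Taylor series of $N^\pm$ back to real time:
$$n^\pm(t)=\sum_{j\geq0}\frac{(-\mathrm it)^j}{j!}\,\partial_\sigma^jN^\pm(0).$$
By (1.1) and Prop. 3.3 (4), we have the exact identity of formal series
$$\mathcal R(n^\pm)=0. \tag{3.4}$$
From now on $N^\pm$ means $N^\pm(0)$, and $\gamma^\pm v=(v,N^\pm v)$.

**Proposition 3.4.** *$N^\pm\equiv b^\pm(0)$. In particular, $N^\pm\in\Psi^1$, with principal symbol $\pm|k|_{h_0}$.*

**Proof.** The formal series $E=n^\pm-b^\pm$ satisfies
$$\mathrm i\partial_tE\equiv(n^\pm)^2-(b^\pm)^2=n^\pm E+Eb^\pm.$$
Apply Lem. 3.1 with $A=\pm n^\pm$, $B=\pm b^\pm$ and $\kappa=\pm\mathrm i$. $\square$

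**Proof of Thm. 1.1 (1)–(3).** The operator $N^+-N^-$ is elliptic and coercive. By Lax–Milgram and (S1), it has an inverse $Z\in\Psi^{-1}$. Every $f\in H^\infty\oplus H^\infty$ therefore splits uniquely as
$$f=\gamma^+v^++\gamma^-v^-,\qquad v^\pm=\pm Z(f_1-N^\mp f_0).$$

Let $u^\pm$ be the solutions defining $N^\pm v^\pm$, and set $u=\mp u^\pm$ for $\pm s>0$. Across $s=0$, the function $u$ jumps by $-f_0$ and $\partial_su$ jumps by $f_1$. Hence $\tilde Du=\delta'\otimes f_0-\delta\otimes f_1$. Since $u(\pm T)=0$, this is the function in (1.3), and so
$$c^\pm f=\gamma^\pm v^\pm=\pm\gamma^\pm Z(f_1-N^\mp f_0). \tag{3.5}$$
This proves (1). The Hadamard projectors are given by the same formula with $b^\pm(0)$ in place of $N^\pm$, so (3) follows from Prop. 3.4.

By (1.2), the map $u(s)\mapsto Ju(-s)$ takes solutions of $\tilde Du=0$ in $s<0$ to solutions of the adjoint equation in $s>0$. Thus $(N^+)^*=-JN^-J$ by Prop. 3.3 (3). It follows that
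$$(\gamma^-)^*q\gamma^+=JN^++(N^-)^*J=0.$$
The ranges of $c^\pm$ are therefore $q$-orthogonal, which gives $qc^\pm=(c^\pm)^*q$. Finally, $I$ commutes with $\tilde a_2$, hence with $N_2^\pm$ and $c_2^\pm$. $\square$

### 3.5. Hadamard condition

**Proof of Thm. 1.1 (4).** Let $f\in H^m\oplus H^{m-1}$ and $u=Uc^\pm f$. By (S3), near $\Sigma$ we have $u\in C^j_t(H^{m-j})$ for all $j$. By (3.2), the function $z=(D_t-b^\pm)u$ satisfies
$$(D_t+b^\pm)z=\mathcal R(b^\pm)u\in C_t^\infty(H^\infty),\qquad z(0)=(N^\pm-b^\pm(0))u(0)\in H^\infty.$$
Hence $z$ is smooth, again by (S3).

We may take $b^\pm$ properly supported. In the region $k\neq0$, the operator $D_t-b^\pm$ acts microlocally as a pseudodifferential operator on $M$ [Hö, Thm. 18.1.35]. Its principal symbol $\tau\mp|k|_{h_t}$ does not vanish on $\mathcal N^\mp$. Since $\mathrm{WF}(u)\subset\mathcal N$, we get $\mathrm{WF}(u)\subset\mathcal N^\pm$ near $\Sigma$. Propagation of singularities extends this to $M$.

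Let $A$ be a properly supported pseudodifferential operator on $M$ whose microsupport avoids $\mathcal N^\pm$. Then $AUc^\pm$ maps every $H^m\oplus H^{m-1}$ into $C^\infty(M)$, continuously by the closed graph theorem. So $AUc^\pm$ and $A\lambda^\pm$ have smooth kernels. This proves the claim on $Uc^\pm$. It also shows that $\xi\in\mathcal N^\pm\cup o$ whenever $(\xi,\xi')\in\mathrm{WF}(\lambda^\pm)'$.

By (2.2),
$$\langle\phi|\lambda^\pm\phi'\rangle=\pm(\varrho G\phi|qc^\pm\varrho G\phi'). \tag{3.6}$$
Thus (H1) follows from statements (1) and (2). Since $\lambda^\pm$ is Hermitian, we also have $\xi'\in\mathcal N^\pm\cup o$.

In particular, $\mathrm{WF}(\lambda^+)'$ and $\mathrm{WF}(\lambda^-)'$ are disjoint. As $\lambda^+-\lambda^-=\mathrm iG$, both lie in $\mathrm{WF}(G)'\subset\mathcal N\times\mathcal N$. This proves (H4). $\square$

## 4. Gauge invariance and positivity

Let $\mathrm{pr}(f_0,f_1)=f_0$ and $B^\pm=\mathrm{pr}\,K_\Sigma\gamma_1^\pm\in\Psi^1$.

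### 4.1. Gauge invariance

**Proposition 4.1.** *$K_\Sigma\gamma_1^\pm\equiv\gamma_2^\pm B^\pm$.*

**Proof.** Write $n_i=n_i^\pm$. Given $v\in H^\infty$, let $w$ be the formal power series solving $D_tw=n_1w$ with $w(0)=v$. By (3.2) and (3.4), $D_1w=0$. Since $\varrho w=\gamma_1^\pm v$, we have $\varrho Kw=K_\Sigma\gamma_1^\pm v$.

Set $B=K_0n_1+K_1$ and $E=(D_tB)+Bn_1-n_2B$. Then
$$Kw=Bw,\qquad (D_t-n_2)Kw=Ew. \tag{4.1}$$
Now $D_2Kw=KD_1w=0$, so (3.2) and (3.4) give
$$0=(D_t+n_2)Ew=\big((D_tE)+En_1+n_2E\big)w.$$
Here $w=W(t)v$ for a formal series $W$ with $W(0)=1$. Such a series is invertible, and $v$ is arbitrary, so
$$\mathrm i\partial_tE=n_2E+En_1.$$

The coefficients of $E$ have order at most $2$. By Props. 3.3 and 3.4, Lem. 3.1 applies to the pair $(\pm n_2,\pm n_1)$ with $\kappa=\pm\mathrm i$. Hence $E(0)\equiv0$. At $t=0$, (4.1) says that
$$K_\Sigma\gamma_1^\pm v=\gamma_2^\pm B^\pm v+(0,E(0)v).\qquad\square$$

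**Proof of Thm. 1.1 (5).** By (3.5) and Prop. 4.1, $c_2^\mp K_\Sigma c_1^\pm\equiv0$. Take $K_{-\infty}=c_2^+K_\Sigma c_1^--c_2^-K_\Sigma c_1^+$. $\square$

### 4.2. Positivity

**Proof of Thm. 1.1 (6).** By Lem. 2.1, $\pi B^\pm=\mathrm i(N_1^\pm-\mathrm iS)$. Since $S=S^*$, the operator $\pm(N_1^\pm-\mathrm iS)$ is uniformly elliptic and has real part at least $C^{-1}\epsilon$. So $\pi B^\pm$ has an inverse in $\Psi^{-1}$. Set
$$Y^\pm=(\pi B^\pm)^{-1}\pi\,\mathrm{pr}\,c_2^\pm,\qquad X^\pm=\mathrm{pr}\,c_2^\pm-B^\pm Y^\pm,\qquad L^\pm=\gamma_1^\pm Y^\pm. \tag{4.2}$$
We now drop the signs. We have $\pi X=0$, hence $J_2X=X$. Also $c_2=\gamma_2\,\mathrm{pr}\,c_2$, so Prop. 4.1 gives
$$\gamma_2X\equiv c_2-K_\Sigma L.$$

We evaluate the form $q_2$ on both sides. On the left, $J_2X=X$ gives
$$(\gamma_2X)^*q_2\gamma_2X=X^*(J_2N_2+N_2^*J_2)X=2X^*(\operatorname{Re}N_2)X.$$
On the right, we use $c_2^*q_2c_2=q_2c_2$, the identity $K_\Sigma^*q_2K_\Sigma=0$, and
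$$c_2^*q_2K_\Sigma L=q_2c_2K_\Sigma L\equiv q_2K_\Sigma c_1L=q_2K_\Sigma L.$$
We conclude that, for some $r\in\mathcal W^{-\infty}$,
$$q_2(c_2+r)=2X^*(\operatorname{Re}N_2)X+q_2K_\Sigma L+(q_2K_\Sigma L)^*.$$
The last two terms vanish as quadratic forms on $\operatorname{Ker}K_\Sigma^\dagger|_{C^\infty_{\rm c}}$. The first has the required sign by Prop. 3.3 (2). $\square$

This completes the proof of Thm. 1.1.

## 5. Hadamard states

The correction $r_0$ need not belong to $\mathcal W^{-\infty}$; a smooth kernel is enough. We therefore work in the spaces $\mathcal E'$ of compactly supported distributional Cauchy data. These are nuclear (DFS) spaces, and we use the following standard facts [K; Tr, Chaps. 50–51].

- **(a)** A convergent sequence has supports in a fixed compact set and converges in some $H^m$. A sequentially closed subspace is closed.
- **(b)** A continuous linear map with closed range is open onto its range.
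- **(c)** A sesquilinear form has a smooth kernel if and only if it is bounded by a product of continuous seminorms. Every continuous seminorm is dominated by a continuous Hilbertian one.

### 5.1. The range of $K_\Sigma$

**Lemma 5.1.** *The map $K_\Sigma:\mathcal E'\to\mathcal E'$ has closed range. Its kernel is finite dimensional and consists of smooth sections.*

**Proof.** By (4.2) and Thm. 1.1 (5),
$$L^\pm K_\Sigma\equiv\gamma_1^\pm(\pi B^\pm)^{-1}\pi\,\mathrm{pr}\,K_\Sigma c_1^\pm=c_1^\pm.$$
So $L^++L^-$ is a pseudodifferential left parametrix of $K_\Sigma$.

Suppose that $K_\Sigma y=0$ on a connected open set $O$. Then $y$ is smooth in $O$. By (2.1), $U_1y$ is a Killing form on the domain of dependence of $O$. A Killing form on a connected manifold vanishes if it vanishes on a nonempty open set. Hence, if $y\in\mathcal E'$ and $O$ is not relatively compact, then $y=0$ in $O$.

In particular, the kernel is trivial when $\Sigma$ is non-compact. When $\Sigma$ is compact, the parametrix shows that the kernel is smooth and finite dimensional.

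Now let $K_\Sigma y_j\to f$ in $H^m$, with $y_j\in\mathcal E'$ and all $K_\Sigma y_j$ supported in a compact set $\mathcal C$. By the above, the $y_j$ are supported in the union $\hat{\mathcal C}$ of $\mathcal C$ and the relatively compact components of $\Sigma\setminus\mathcal C$. This set is compact, because all but finitely many components lie inside any given compact neighborhood of $\mathcal C$.

For a suitable $l$, the parametrix gives $y_j\in H^l$, together with the estimate
$$\|y\|_l\leq C\big(\|K_\Sigma y\|_m+\|y\|_{l-1}\big).$$
For $y$ supported in $\hat{\mathcal C}$ and $H^l$-orthogonal to the kernel elements supported there, Rellich's theorem allows us to drop the last term. We may choose the $y_j$ in this way. They then converge in $H^l$, so $f\in K_\Sigma\mathcal E'$. The range is closed by (a). $\square$

### 5.2. Proof of Thm. 1.2

*Step 1.* Let $P_0$ be the $L^2$-orthogonal projection onto the kernel in Lem. 5.1. Set $\hat c_1^+=c_1^+(1-P_0)$, $\hat c_1^-=1-\hat c_1^+$ and $R=K_{-\infty}(1-P_0)$. By Thm. 1.1 (5),
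$$c_2^\pm K_\Sigma=K_\Sigma\hat c_1^\pm\pm R. \tag{5.1}$$
The operator $R$ has a smooth kernel and vanishes on $\operatorname{Ker}K_\Sigma|_{\mathcal E'}$. By Lem. 5.1, (b), (c) and Thm. 1.1 (6), there is a continuous Hilbertian seminorm $p$ on $\mathcal E'$ such that
$$|(f|q_2Ry)|\leq p(f)\,p(K_\Sigma y),\qquad f,y\in\mathcal E', \tag{5.2}$$
$$\pm(f|q_2c_2^\pm f)\geq-p(f)^2,\qquad f\in\operatorname{Ker}K_\Sigma^\dagger|_{C^\infty_{\rm c}}. \tag{5.3}$$

*Step 2.* Let $\mathfrak h$ be the separated completion of $(\mathcal E',p)$. Let $\Pi$ be the orthogonal projection in $\mathfrak h$ onto the closure of $K_\Sigma C^\infty_{\rm c}$. By (5.2), there is a contraction $\Theta=\Theta\Pi$ on $\mathfrak h$ such that
$$(f|\Theta K_\Sigma y)_{\mathfrak h}=(f|q_2Ry).$$
By (5.1) and Lem. 2.2,
$$(K_\Sigma y'|q_2Ry)=(K_\Sigma y'|q_2c_2^+K_\Sigma y),$$
which is Hermitian in $y',y$. Thus $\Pi\Theta$ is self-adjoint. Taking adjoints in $\mathfrak h$, set
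$$\Xi=4(1-\Pi)-\Theta-\Theta^*+\Pi\Theta.$$
Then $\Xi=\Xi^*$, $\Xi\Pi=-\Theta$ and $\Xi\geq4(1-\Pi)-3$.

Define $r_0$ by $(f|q_2r_0f')=(f|\Xi f')_{\mathfrak h}$. It has a smooth kernel by (c), and $r_0K_\Sigma=-R$. The operators $\hat c_2^\pm=c_2^\pm\pm r_0$ sum to $1$ and are $q_2$-symmetric. By (5.1),
$$\hat c_2^\pm K_\Sigma=K_\Sigma\hat c_1^\pm. \tag{5.4}$$

*Step 3.* Let $f\in\operatorname{Ker}K_\Sigma^\dagger|_{C^\infty_{\rm c}}$ and $y\in C^\infty_{\rm c}$, and set $f'=f+K_\Sigma y$. By Lem. 2.2, $K_\Sigma^\dagger f'=0$. Using (5.4), then (5.3) and the lower bound on $\Xi$, we obtain
$$\pm(f|q_2\hat c_2^\pm f)=\pm(f'|q_2\hat c_2^\pm f')\geq4\|(1-\Pi)f\|^2_{\mathfrak h}-4\,p(f+K_\Sigma y)^2.$$
The infimum of $p(f+K_\Sigma y)$ over $y$ equals $\|(1-\Pi)f\|_{\mathfrak h}$. Hence $\pm(f|q_2\hat c_2^\pm f)\geq0$.

Finally, let $\hat\lambda^\pm=\pm\mathrm i\,U_2\hat c_2^\pm\varrho G_2$. Formula (3.6) holds with hats. It gives (H1), and together with Lem. 2.2 and the inequality just proved it gives (H3). Condition (H2) follows from (2.1) and (5.4). Condition (H4) holds because $\hat\lambda^\pm-\lambda^\pm=\mathrm i\,U_2r_0\varrho G_2$ has a smooth kernel. $\square$
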